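# Closure-free bounds on the modification of turbulence by inertial particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study stationary turbulence of a dilute suspension with two-way Stokes coupling. We work directly with the Navier–Stokes and particle kinetic equations, use no closure, and allow for preferential concentration. We prove that the slip velocity is bounded by the velocity of the eddies whose turnover time equals the particle response time $\tau$, with a constant independent of the mass loading $\phi$. This limits the possible suppression of larger eddies to the effect of a heavier fluid of density $1+\phi$. Suppose further that the carrier flow obeys a Kolmogorov upper bound and that the concentration satisfies a moment bound and is nearly uniform after coarse-graining. Then friction dissipates a fraction of the input power that lies between two constant multiples of $\phi/(1+\phi)$, independently of $\tau$ in the inertial interval. For uniformly distributed particles the same law holds up to logarithms under a third-order bound alone, which allows intermittency.

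## Introduction

Dust, droplets and other heavy particles can change a turbulent gas flow even when they occupy a negligible volume. They add inertia to the eddies that they follow and exert friction on those that they cannot follow. The central question is how the injected power $\varepsilon$ is divided between this friction and the cascade to viscous scales.

L'vov, Ooms and Pomyalov (LOP) [1] addressed the question with a one-fluid model. They found that slow eddies behave as a fluid of relative density $1+\phi$. They also found that friction removes a finite part of the energy flux, which survives when $\tau$ is much shorter than the outer turnover time. Their derivation rests on three simplifications:

1. The particles are distributed uniformly at all scales.
2. The effective density and damping are computed from a postulated frequency spectrum of the eddies.
3. The flux is expressed through the energy spectrum by a closure with a fitted constant.

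LOP named preferential concentration and a better treatment of the energy transfer as the next steps. Here we remove all three simplifications and prove inequalities for the unclosed equations.

The paper is arranged as follows. Section I fixes the notation and Sec. II reviews earlier work. In Sec. III we construct a smooth *reference flow*, which takes the place of the effective fluid. Section IV derives the exact energy budget relative to this flow and bounds the slip velocity (Theorem 1). Section V gives the consequences:

- Particles cannot suppress the carrier velocity increments below the level $[\varepsilon\ell/(1+\phi)]^{1/3}$, up to a constant, at the inertial scales $\ell$ that they follow (Theorem 2). In the maximum norm this requires no scaling hypothesis and no restriction on clustering.
- Under a Kolmogorov bound and the conditions on the concentration stated in Theorem 3, the friction loss obeys
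$$c\,\frac{\phi}{1+\phi}\le\frac{\varepsilon_{\rm fr}}{\varepsilon}\le C\,\frac{\phi}{1+\phi}.$$
- For the uniform concentration assumed by LOP, this law survives intermittency up to logarithmic factors (Theorem 4).

Section VI summarizes the results and their limitations.

## I. Notations and relevant scales

### A. Nomenclature

- $L$: side of the periodic box. Distances are measured on the torus, and the fluid density is one.
- $u$, $\nu$, $f$: fluid velocity, viscosity and solenoidal stirring force.
- $v$, $s=v-u$: particle velocity and slip velocity.
- $\mu(t,x,v)$, $n=\int\mu\,dv$: particle distribution and concentration. The volume average of $n$ is one.
- $\langle\cdot\rangle$: average over the volume and the ensemble; $\|g\|_p=\langle|g|^p\rangle^{1/p}$.
- $\langle g\rangle_*=\langle\int g\mu\,dv\rangle$: average over particles; $\|g\|_*^2=\langle|g|^2\rangle_*$.
- $\varepsilon=\langle f\cdot u\rangle$, $\Pi=\varepsilon/(1+\phi)$: input power per unit volume and per unit mass of suspension.
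- $\varepsilon_{\rm fr}=\phi\|s\|_*^2/\tau$: power lost to friction.
- $\delta_yg=g(x+y)-g(x)$: spatial increment.
- $G_\ell$: Gaussian filter with symbol $e^{-k^2\ell^2/2}$.
- $T=\mathcal PG_\ell$: the same filter followed by the transverse projector $\mathcal P$, which keeps the spatial mean.
- $C$, $c$: positive constants that may change from line to line. They never depend on $\phi$, $\tau$, $\nu$ or $L$.

For $4\le p\le\infty$ we measure clustering by $M=\|n\|_q$, where $1/q+4/p=1$. Hölder's inequality gives, for any field $g(t,x)$,
$$\|g\|_*\le M^{1/2}\|g\|_{p/2}.\tag{1.1}$$
For $p=8$, $M^2$ is the mean square concentration. For $p=\infty$, $M=1$ whatever the clustering.

### B. Evaluation of scales

A Kolmogorov eddy has turnover time $\tau$ at the scale
$$\ell_\tau=(\Pi\tau^3)^{1/2}.\tag{1.2}$$
Its velocity is $(\Pi\tau)^{1/2}$. If the slip is of this order, then $\varepsilon_{\rm fr}\sim\phi\Pi$.

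This estimate could fail in either direction. The particles could collect in quiet regions and dissipate much less. Dense clusters could also stir the fluid and generate additional slip. The proofs below control both effects.

## II. Review of literature

### A. Simulations

Point-particle simulations show attenuation that grows with loading and depends weakly on $\tau$ [2]. Scale-by-scale budgets have been measured with two-way coupling [3], and recently with resolved particles [4]. One-way coupled simulations show that concentration fluctuations extend into the inertial interval and weaken under coarse-graining [5]. This motivates our condition on the concentration.

### B. Analytical models

The estimate $s\sim(\varepsilon\tau)^{1/2}$ is standard phenomenology for one-way coupling [6]. Theories of turbulence modulation since Ref. [1] use scaling arguments or modelled energy balances [7,8]. They are not derived as consequences of the equations of motion.

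### C. Rigorous results

Han-Kwan and Michel [9] justified high-friction limits of the Vlasov–Navier–Stokes equations at fixed viscosity. Teng [10] gave criteria for energy equality at fixed parameters, assuming regularity of the particle distribution. Neither work concerns $\tau$ inside the inertial interval.

The closest estimates are those of Isett [11] and Chang [12] for a fluid without particles. They show that spatial Hölder exponent $h<1/2$ gives exponent $h/(1-h)$ for the velocity along fluid trajectories. The same exponent appears below, for inertial particles that react on the flow. We know of no earlier upper or lower bound on $\varepsilon_{\rm fr}/\varepsilon$ with the correct dependence on $\phi$ that is uniform in $\tau$ and $\nu$.

We borrow four tools: commutator estimates for filtered fields [11,13], the modulated energy [14], relaxation towards a given field as in data assimilation [15], and the idea of Lipschitz truncation [16].

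## III. Equations of motion and the reference flow

### A. The model

We consider
$$\partial_tu+u\cdot\nabla u+\nabla P=\nu\nabla^2u+f+F,\qquad\nabla\cdot u=0,\qquad F=\frac\phi\tau\int s\mu\,dv,\tag{3.1}$$
$$\partial_t\mu+\nabla_x\cdot[(u+\sigma s)\mu]=\tau^{-1}\nabla_v\cdot(s\mu).\tag{3.2}$$
The physical case is $\sigma=1$. These are the Vlasov–Navier–Stokes equations, which include clustering and crossing trajectories.

We call the case $\sigma=0$, $n\equiv1$ the *homogeneous model*. For a single-valued particle velocity it reads
$$\Big[1+\frac{\phi}{1+\tau D_t}\Big]D_tu+\nabla P=\nu\nabla^2u+f,\qquad D_t=\partial_t+u\cdot\nabla .$$
This is the operator one-fluid equation of LOP, with the Galilean-invariant $D_t$ in place of $\partial_t$ in the effective density. Our statements cover both cases unless we say otherwise.

### B. Basic assumptions

1. The triple $(u,\mu,f)$ is a time-stationary ensemble of distributional solutions, with $\phi,\tau>0$ and $\nu\ge0$.
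2. The norms $\|u\|_2$, $\|f\|_2$, $\|u\|_*$ and $\|v\|_*$ are finite.
3. The distribution $\mu$ is a nonnegative measure. If $n$ is singular, $u$ is continuous in $x$.

Statistical isotropy and homogeneity are not needed.

### C. The reference flow and its interpretation

Fix $\ell\le L$ and put $\varrho=1+|y|/\ell$. Let $V>0$ be any number such that
$$\|\delta_yu\|_p\le V\varrho^{\,h}\quad\text{for all }y.\tag{3.3}$$
The least such $V$ defines the velocity of the $\ell$-eddies, so (3.3) is not a scaling hypothesis. The corresponding turnover frequency is $\gamma=V/\ell$. We use two cases:

- (a) $4\le p\le\infty$ and $0<h<1/2$. Set $a=p/2$ and $N=1$.
- (b) $p=3$ and $h=1/3$. Set $a=2$ and take any $N\ge1+\ln(L/\ell)$.

**Lemma.** *There is $\kappa=\kappa(p,h)\ge1$ with the following property. For every $\Lambda\ge\kappa N^2\gamma$ there is a stationary solenoidal field $W$, smooth in $x$, such that*
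$$(\partial_t+u\cdot\nabla)W=\Lambda\xi+Y,\qquad\xi=u-W,\tag{3.4}$$
$$\|\nabla W\|_\infty\le\Lambda/4,\qquad\|Y\|_a\le CN\Lambda V,\qquad|\langle u\cdot\nabla^2W\rangle|\le C\Lambda\gamma .\tag{3.5}$$

The field $W$ follows the fluid at the rate $\Lambda$. Its acceleration does not contain the particle force $F$, which may be very large inside clusters. An ordinary filtered velocity does not have this property.

### D. Derivation

**1. Kernels.** The kernel of $T$ is $\mathcal K=G_\ell I+\int_\ell^\infty\nabla\nabla G_r\,r\,dr$. For $\ell\le4L$, the standard bounds on the periodic heat kernel give
$$|\nabla^m\mathcal K(y)|\le C_m(\ell+|y|)^{-3-m},\qquad\int|\delta_y\mathcal K|\,dx\le C\ln(1+|y|/\ell).\tag{3.6}$$
The kernel of $G_\ell$ obeys the same bounds. For solenoidal $b$, integration by parts gives
$$Q(b,w)\equiv T(b\cdot\nabla w)-b\cdot\nabla Tw=\int[\delta_{-y}b\cdot\nabla\mathcal K(y)]\,\delta_{-y}w\,dy .$$
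Put $dm=(\ell+|y|)^{-3}dy$. Then
$$|Q(b,w)|\le\frac C\ell\int|\delta_yb||\delta_yw|\frac{dm}\varrho,\qquad|\nabla Tw|\le\frac C\ell\int|\delta_yw|\frac{dm}\varrho .\tag{3.7}$$
Each further derivative of the kernel costs a factor $C/\ell$. We shall use $\int dm\le C[1+\ln(L/\ell)]$, and $\int\varrho^{-\alpha}dm\le C_\alpha$ for $\alpha>0$.

**2. Removal of intense eddies.** Let $\ell_j=2^j\ell$, and let $J$ be the first index with $\ell_J\ge L$. Put $d_j=u-G_{\sqrt3\ell_j}u$ for $j<J$, and $d_J=u-\bar u$, where $\bar u$ is the spatial mean. Then
$$\tilde u\equiv Tu=\bar u+\sum_{j=0}^JG_{\ell_j}d_j,\qquad\|d_j\|_p\le C_1V2^{jh}.$$
Take $\beta=h+1/2$ in case (a) and $\beta=1$ in case (b). Let $d_j^<$ equal $d_j$ where $|d_j|\le C_1V2^{j\beta}$, and zero elsewhere. Define
$$U=\bar u+\sum_jG_{\ell_j}d_j^<,\qquad b=TU .$$

By Chebyshev's inequality, $\|d_j-d_j^<\|_a$ is at most $CV2^{j(2h-\beta)}$ in case (a), which is summable, and at most $CV$ in case (b). The projector $\mathcal P$ is bounded in $L^a$ for finite $a$. For $p=\infty$ nothing is removed, and $U=\tilde u$. Thus in all cases
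$$\|\tilde u-U\|_a+\|\tilde u-b\|_a+\|u-b\|_a\le CNV.\tag{3.8}$$

For $g=U$ or $g=b$, Eq. (3.6) gives
$$\|\delta_yg\|_k\le C\sum_j\ln(1+|y|/\ell_j)\,\|d_j^<\|_k,\qquad1\le k\le\infty .$$
In case (b), $\|d_j^<\|_4^4\le\|d_j^<\|_\infty\|d_j\|_3^3\le CV^44^j$. Summing over $j$ we obtain
$$\|\nabla g\|_\infty\le CN\gamma,\qquad\|\delta_yg\|_\infty\le CNV\varrho^\beta,\qquad\|\delta_yg\|_{2a}\le CV\varrho^{h'},\tag{3.9}$$
where $h'=h$ in case (a) and $h'=1/2$ in case (b).

**3. Relaxation.** The stationary solution of $(\partial_t+b\cdot\nabla+\Lambda)w=\Lambda U$ is
$$w(t,x)=\Lambda\int_0^\infty e^{-\Lambda t'}\,U(t-t',x_{t'})\,dt'.\tag{3.10}$$
Here $x_{t'}$ is the position at time $t-t'$ on the trajectory of $b$ through $(t,x)$. The map $x\mapsto x_{t'}$ preserves volume. It changes distances by at most a factor $e^{\lambda t'}$, where $\lambda=\|\nabla b\|_\infty$.

Consider the three seminorms
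$$\|\nabla g\|_\infty,\qquad[g]_1=\sup_y\varrho^{-\beta}\|\delta_yg\|_\infty,\qquad[g]_2=\big\|\varrho^{-1/2}\|\delta_yg\|_{2a}\big\|_{L^{2a}(dm)}.$$
Composition with this map increases each of them by at most $e^{2\lambda t'}$. For $[g]_2$, change both variables in the double spatial integral; this gives the exponent $1/2+3/(2a)<2$. We choose $\kappa$ so that $\Lambda\ge4\lambda$. Each seminorm of $w$ is then at most twice that of $U$, and
$$\|\nabla w\|_\infty\le CN\gamma,\qquad[w]_1\le CNV,\qquad[w]_2\le CN^{1/4}V.\tag{3.11}$$

**4. The field $W$.** Set $W=Tw$. Applying $T$ to the equation for $w$ gives (3.4), with
$$Y=(u-b)\cdot\nabla W-\Lambda(u-b)-Q(b,w).\tag{3.12}$$
Equations (3.7) and (3.11) give $\|\nabla W\|_\infty\le CN^2\gamma$, which is at most $\Lambda/4$ for large $\kappa$. Together with (3.9) and Hölder's inequality in $dm$, they also give
$$\|Q(b,w)\|_a\le C\gamma N^{3/4}[w]_2\le CN\gamma V .$$
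The bound on $Y$ now follows from (3.8). Finally,
$$|\langle u\cdot\nabla^2W\rangle|=|\langle\nabla G_{\ell/\sqrt2}u:\nabla G_{\ell/\sqrt2}w\rangle|\le CN\gamma^2 .$$
This proves the Lemma. ∎

## IV. Budget of kinetic energy

### A. The budget equations

Let $e=v-W=s+\xi$. The fluid and the particles obey the exact relations
$$\varepsilon-\frac\phi\tau\langle s\cdot e\rangle_*+\langle\xi\cdot(\Lambda\xi+Y-f)\rangle+\nu\langle u\cdot\nabla^2W\rangle=0,\tag{4.1}$$
$$\Big\langle\nabla\Phi(e)\cdot\Big(\frac s\tau+\Lambda\xi+Y+\sigma s\cdot\nabla W\Big)\Big\rangle_*=0.\tag{4.2}$$
Here $\Phi$ is any smooth function with bounded second derivatives.

To obtain (4.2), test Eq. (3.2) with $\Phi(v-W)$ and use (3.4). The mean of a time derivative vanishes by stationarity. Testing with $|v|^2/2$ gives $\langle v\cdot s\rangle_*=0$, and hence
$$\langle u\cdot F\rangle=-\varepsilon_{\rm fr},\qquad\langle W\cdot F\rangle=-\frac\phi\tau\langle s\cdot e\rangle_* .$$
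To obtain (4.1), test Eq. (3.1) with $W$ and subtract the identity $\langle W\cdot(\partial_t+u\cdot\nabla)W\rangle=0$.

All terms are integrable when $\|Y\|_*<\infty$, which holds in every application below. We have not assumed an energy equality for the fluid.

### B. The slip velocity

**Theorem 1.** *Let (3.3) hold in case (a), with $M<\infty$ and $\kappa\tau\gamma\le1$. Then, for every mass loading,*
$$\|s\|_*\le C(p,h)\,M^{1/2}\Big(V+\frac\nu\ell+\tau\|f\|_{p/2}\Big).\tag{4.3}$$

The loading drops out because the fluid motion produced by the particles is, on average, directed along their slip. Its contribution to the estimate therefore has a favourable sign.

*Proof.* Take $\Lambda=1/\tau$. Equation (4.2) with $\Phi=|e|^2/2$ gives
$$\|e\|_*\le\tau\|Y\|_*+\tfrac14\|s\|_* .\tag{4.4}$$

Let $\mathcal L=\partial_t+\tilde u\cdot\nabla+\Lambda$. On stationary fields its inverse has the form (3.10), so its norm in every $L^k$ is at most $\tau$. Filtering Eq. (3.1) and subtracting the equation for $w$, we find
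$$\mathcal L(\tilde u-w)=R+TF,$$
$$R=\Lambda(\tilde u-U)+(\tilde u-u)\cdot\nabla\tilde u-Q(u,u)-(\tilde u-b)\cdot\nabla w+\nu\nabla^2\tilde u+Tf .$$
Denote the bracket in (4.3) by $V'$. Equations (3.3), (3.7), (3.8) and (3.11) give $\tau\|R\|_{p/2}\le CV'$. The integral bounding $Q(u,u)$ converges uniformly in $L/\ell$ because $2h<1$.

Split $\tilde u-w=z_1+z$, where $z_1=\mathcal L^{-1}R$ and $z=\mathcal L^{-1}TF$. Then $\|z_1\|_{p/2}\le CV'$. The field $z$ is the response to the particles. It has finite variance because $\|s\|_*$ is finite, and its energy balance is
$$\frac\phi\tau\langle s\cdot Tz\rangle_*=\langle z\cdot TF\rangle=\Lambda\|z\|_2^2\ge0.\tag{4.5}$$
Put $X=u-T\tilde u+Tz_1$, so that $s=e-X-Tz$. By (4.5), $\|s\|_*^2\le\langle s\cdot(e-X)\rangle_*$. With (4.4) and (1.1) this gives
$$\tfrac34\|s\|_*\le M^{1/2}\big(\tau\|Y\|_{p/2}+\|X\|_{p/2}\big).$$
It remains to show that $\|Tz_1\|_{p/2}\le CV'$. For finite $p$ this follows from the boundedness of $\mathcal P$.

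For $p=\infty$ we use $\mathcal LTz_1=TR-Q(\tilde u,z_1)$. By (3.7), $\|Q(\tilde u,z_1)\|_\infty\le C\gamma V'$. Since now $U=\tilde u$,
$$TR=T\nabla\cdot[\tilde u\otimes\tilde u-G_\ell(u\otimes u)]-Q(\tilde u-b,w)-(\tilde u-b)\cdot\nabla W+\nu\nabla^2T\tilde u+T^2f .$$
The square bracket is, up to sign, a local covariance of $u$, and is bounded by $CV^2$. The operator $T\nabla$ has norm at most $C/\ell$ in $L^\infty$, and $T^2f=G_\ell^2f$. The other terms are bounded by (3.7), (3.8) and (3.11). Hence $\tau\|TR\|_\infty\le CV'$, which completes the proof. ∎

Suppose in particular that $\|\delta_yu\|_p\le A|y|^h$. Choose $\ell=(\kappa A\tau)^{1/(1-h)}$ and $V=A\ell^h$. If $\ell\le L$ and $\nu\le V\ell$, then
$$\varepsilon_{\rm fr}\le C\phi M\Big[A^{2/(1-h)}\,\tau^{(3h-1)/(1-h)}+\tau\|f\|_{p/2}^2\Big].\tag{4.6}$$
This is an Onsager-type theorem for friction. For $h>1/3$, the loss vanishes as $\tau\to0$ at fixed $A$, $M$, $\phi$ and $\|f\|_{p/2}$.

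## V. Turbulence modification by particles

### A. The largest possible suppression

We call a pair $(\ell,V)$ *admissible* if
$$\ell\le L,\qquad\kappa\tau V\le\ell,\qquad\nu\le V\ell,\qquad\|f\|_{p/2}\le V^2/\ell .\tag{5.1}$$
Such eddies are slower than the particle response and are dominated neither by viscosity nor by forcing.

**Theorem 2.** *Let $p$ and $h$ be as in case (a), with $M<\infty$ and $\varepsilon>0$. There is $c=c(p,h)$ with the following property. Put*
$$V_0=c\,\Big(\frac{\varepsilon\ell}{1+\phi M}\Big)^{1/3}.$$
*If $(\ell,V_0)$ is admissible, then*
$$\sup_y\frac{\|\delta_yu\|_p}{(1+|y|/\ell)^h}>V_0.\tag{5.2}$$

For $p=\infty$ we have $M=1$, and admissibility involves only $\ell$, $L$, $\varepsilon$, $\phi$, $\tau$, $\nu$ and $f$. Taking $h>1/3$ ensures that Kolmogorov eddies much larger than $\ell$ contribute little to (5.2).

*Proof.* Let (3.3) hold for an admissible pair, and take $\Lambda=\kappa\gamma$. Add $\phi$ times Eq. (4.2), with $\Phi=|e|^2/2$, to Eq. (4.1). The terms containing $1/\tau$ cancel:
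$$\varepsilon+\langle\xi\cdot(\Lambda\xi+Y-f)\rangle+\phi\langle(s+\xi)\cdot(\Lambda\xi+Y+\sigma s\cdot\nabla W)\rangle_*+\nu\langle u\cdot\nabla^2W\rangle=0 .$$
Theorem 1 gives $\|s\|_*\le CM^{1/2}V$. Young's inequality, with (1.1), (3.5) and (5.1), then gives
$$\varepsilon+\gamma\big(\|\xi\|_2^2+\phi\|\xi\|_*^2\big)\le C(1+\phi M)V^3/\ell .\tag{5.3}$$
If (5.2) failed, we could take $V=V_0$ and obtain $\varepsilon\le Cc^3\varepsilon$. This is false for small $c$. ∎

### B. Energy flux

**Theorem 3.** *Let $4<p\le\infty$, $K\ge1$ and $\varepsilon>0$. Suppose that*
$$\|\delta_yu\|_p\le K(\Pi|y|)^{1/3}\quad\text{for all }y,\qquad M\le K.\tag{5.4}$$
*There are constants $c$ and $C$, depending only on $p$ and $K$, with the following property. Call a scale $r$ inertial if*
$$r\le cL,\qquad\nu\le c\,\Pi^{1/3}r^{4/3},\qquad\|f\|_{p/2}\le c\,\Pi^{2/3}r^{-1/3}.$$

*(i) If $\ell_\tau$ is inertial, then*
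$$\frac{\varepsilon_{\rm fr}}\varepsilon\le C\frac\phi{1+\phi}.\tag{5.5}$$

*(ii) If $r\ge\ell_\tau$ is inertial and $\theta\equiv\langle|G_rn-1|\rangle\le c(1+\phi)^2$, then*
$$\frac{\varepsilon_{\rm fr}}\varepsilon\ge c\,\frac\phi{1+\phi}\Big(\frac{\ell_\tau}r\Big)^{2/3}.\tag{5.6}$$

If $r$ is a fixed multiple of $\ell_\tau$, the two bounds match and neither depends on $\tau$ or $\nu$. The condition on $\theta$ does not restrict clustering at scales much smaller than $r$. Since $\theta\le2$, it holds automatically at sufficiently large loading.

*Proof.* Throughout, $V=K(\Pi\ell)^{1/3}$. For (i), choose $\ell=(\kappa K)^{3/2}\ell_\tau$. The pair $(\ell,V)$ is admissible for small $c$, and Theorem 1 gives $\|s\|_*^2\le C\Pi\tau$.

For (ii), choose $\ell=Br$ with $B\ge(\kappa K)^{3/2}$, and $\Lambda=\kappa\gamma\le1/\tau$. Put
$$\zeta=\frac\nu{V\ell}+\frac{\ell\|f\|_{p/2}}{V^2},\qquad S=\frac{V\|s\|_*}\tau .$$
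Once $B$ is fixed, a small $c$ makes $\zeta$ small and the pair admissible. The constants in Steps 1–3 do not depend on $B$ or on the cutoff $H\ge1$ introduced next.

*Step 1: the transfer sampled by the particles.* Let $\chi$ be a smooth function with $0\le\chi\le1$, equal to one on $[0,1]$ and zero beyond $2$. The field $g(e)=\chi(|e|/HV)\,e$ is a gradient. Define
$$\Psi(e,Y)=-g(e)\cdot(\Lambda e+Y),\qquad\psi=\Psi(\xi,Y).$$
Then
$$|\nabla_e\Psi|\le C(\Lambda HV+|Y|),\qquad|\nabla_Y\Psi|\le2HV,\qquad\|\psi\|_{p/2}\le CH^2\Pi .\tag{5.7}$$
Equation (4.2) with $\nabla\Phi=g$ reads
$$\langle\Psi(e,Y)\rangle_*=\langle g(e)\cdot(s/\tau-\Lambda s+\sigma s\cdot\nabla W)\rangle_* .$$
The right side is at most $CHS$. By (5.7) and (1.1), replacing $e$ by $\xi$ on the left costs at most another $CHS$. Therefore
$$\langle n\psi\rangle\le CHS.\tag{5.8}$$

*Step 2: passage to the volume average.* Equations (3.7), (3.9) and (3.11) give
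$$\|\nabla\nabla W\|_\infty\le C\gamma/\ell,\qquad\|\nabla Q(b,w)\|_{p/2}\le C\gamma^2 .$$
For the second bound, note that $\partial_kQ$ equals the commutator with kernel $\partial_k\mathcal K$, minus $\partial_kb\cdot\nabla W$. For $|y|\le\ell$, Eqs. (3.12) and (5.4) then give
$$\gamma\|\delta_y\xi\|_p+\|\delta_yY\|_{p/2}\le C\gamma V(|y|/\ell)^{1/3}.$$
With (5.7) this implies $\|\delta_y\psi\|_{p/4}\le CH^2\Pi(|y|/\ell)^{1/3}$. For $|y|>\ell$ the same inequality follows from the bound on $\psi$ itself.

Now write
$$\langle\psi\rangle=\langle n\psi\rangle-\langle n(\psi-G_r\psi)\rangle-\langle(G_rn-1)\psi\rangle .$$
The second term is bounded by $M\|\psi-G_r\psi\|_{p/4}$. By the Cauchy–Schwarz inequality, the third is bounded by $(2M\theta)^{1/2}\|\psi\|_{p/2}$. Hence
$$\langle\psi\rangle\le CHS+CH^2\Pi\,(B^{-1/3}+\theta^{1/2}).\tag{5.9}$$

*Step 3: removal of the cutoff.* The difference $-\xi\cdot(\Lambda\xi+Y)-\psi$ can be positive only where $|Y|>\Lambda|\xi|\ge\Lambda HV$. There it is at most $|Y|^2/(4\Lambda)$. Put $\omega=\min(1,p/2-2)>0$. Chebyshev's inequality gives
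$$-\langle\xi\cdot(\Lambda\xi+Y)\rangle\le\langle\psi\rangle+C\Pi H^{-\omega}.\tag{5.10}$$

*Step 4: the fluid budget.* By Theorem 1 and (5.3), the friction term in (4.1) is at most $C(1+\phi)S$ in magnitude. The forcing and viscous terms are at most $C(1+\phi)\zeta\Pi$. Insert (5.9) and (5.10) in (4.1) and divide by $1+\phi$:
$$\Pi\le CHS+C\Pi\Big[H^{-\omega}+H^2B^{-1/3}+\frac{H^2\theta^{1/2}}{1+\phi}+\zeta\Big].$$
Choose first $H$, then $B$, and then $c$, so that the last term is at most $\Pi/2$. It follows that $\|s\|_*\ge c\tau\Pi/V$. Thus $\varepsilon_{\rm fr}\ge c\phi\tau\Pi^2/V^2$, which is (5.6). ∎

The loss $\varepsilon_{\rm fr}$ is the amount by which the small-scale flux is reduced. To see this, define the carrier flux as $\varepsilon(\ell)=-\langle u\otimes u:\nabla G_\ell u\rangle$. Testing (3.1) with $G_\ell u$ gives
$$\varepsilon(\ell)=\varepsilon-\varepsilon_{\rm fr}-\langle(u-G_\ell u)\cdot(f+F)\rangle+\nu\langle u\cdot\nabla^2G_\ell u\rangle .$$
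Under the conditions of part (i), this becomes
$$\varepsilon(\ell)=\varepsilon-\varepsilon_{\rm fr}+O\big(\varepsilon(\ell/\ell_\tau)^{1/3}+\nu\Pi^{2/3}\ell^{-4/3}\big).\tag{5.11}$$
Theorem 3 therefore bounds the limiting flux that LOP computed by closure.

### C. Intermittent turbulence

Intermittency makes $K$ in (5.4) grow with the Reynolds number. Theorems 1 and 2 are unaffected, but the constants in Theorem 3 deteriorate. The next result uses only the third moment.

**Theorem 4.** *Suppose that $\|\delta_yu\|_3\le K(\Pi|y|)^{1/3}$ for all $y$, that $n\le K$, that $\varepsilon>0$, and that the energy inequality $\varepsilon_{\rm fr}\le\varepsilon$ holds. Put $N=1+\ln(L/\ell_\tau)$. There are constants $c(K)$ and $C(K)$ such that, if*
$$\ell_\tau\le cL,\qquad\nu\le c\,\Pi\tau^2,\qquad N^4\tau\|f\|_2^2\le c\,\Pi,$$
*then $\varepsilon_{\rm fr}\le CN^4\phi\Pi$. In the homogeneous model,*
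$$\frac c{N^4}\,\frac\phi{1+\phi}\le\frac{\varepsilon_{\rm fr}}\varepsilon\le CN^4\frac\phi{1+\phi}.\tag{5.12}$$

*Proof.* Use case (b) of the Lemma with $\ell=(\kappa KN^2)^{3/2}\ell_\tau$, $V=K(\Pi\ell)^{1/3}$ and $\Lambda=1/\tau$. For small $c$ we have $\ell\le L$. Put $V_1=N^2(\Pi\tau)^{1/2}$. Then $\tau\|Y\|_2\le CV_1$, and the viscous term in (4.1) is at most $C\nu/\tau^2$.

Equation (4.4) still holds. With $s=e-\xi$ it gives $\|e\|_*\le CV_1+\|\xi\|_*/3$. Equation (4.1) and $\varepsilon_{\rm fr}\le\varepsilon$ give
$$\|\xi\|_2^2+\phi\|\xi\|_*^2\le\phi\|\xi\|_*\|e\|_*+CV_1\|\xi\|_2+CV_1^2 .$$
The left side is therefore at most $C(1+\phi)V_1^2$. Since $\|\xi\|_*^2\le K\|\xi\|_2^2$, each of $\|\xi\|_*$, $\|e\|_*$ and $\|s\|_*$ is at most $CV_1$. This proves the upper bound.

In the homogeneous model, particle averages and volume averages of fields coincide. Subtracting (4.2), with $\Phi=|e|^2/2$, from (4.1) gives
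$$\varepsilon=\frac{1+\phi}\tau\langle s\cdot e\rangle_*+\langle s\cdot(\xi/\tau+Y)\rangle_*+\langle\xi\cdot f\rangle-\nu\langle u\cdot\nabla^2W\rangle .$$
Hence
$$\Pi\le CV_1\|s\|_*/\tau+CV_1\|f\|_2+C\nu/\tau^2 .$$
For small $c$ the last two terms total at most $\Pi/2$. Thus $\|s\|_*^2/\tau\ge c\Pi/N^4$. ∎

### D. Brief comparison with the one-fluid closure

LOP solved their inertial-range equation by iteration. For comparison we integrate it exactly. Let $x=\tau\gamma(k)$ and $\Delta=(1+\phi)(1+2x)+x^2$, and write $C_{\rm cl}$ for their closure constant. Their equations for the flux $\varepsilon_k$ are
$$\frac{d\ln\varepsilon_k}{d\ln k}=-\frac{C_{\rm cl}\phi x}\Delta,\qquad\varepsilon_kk^2\propto\Theta(x)\equiv\frac{x^3\Delta}{(1+x)^2}.$$
The function $\Theta$ is increasing. With $x_L$ the value of $x$ at the outer scale, we obtain
$$\ln kL=\int_{x_L}^x\frac{\Delta\,d\ln\Theta}{2\Delta-C_{\rm cl}\phi x},\qquad\ln\frac{\varepsilon_k}\varepsilon=-\int_{x_L}^x\frac{C_{\rm cl}\phi x\,d\ln\Theta}{2\Delta-C_{\rm cl}\phi x}.\tag{5.13}$$

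For $x_L\to0$ and small $\phi$, this gives $\varepsilon_{\rm fr}/\varepsilon=\tfrac32C_{\rm cl}\phi+O(\phi^2)$. Under its hypotheses, Theorem 3 confirms both the linear dependence on $\phi$ and the independence of $\tau$, up to constants.

The denominator in (5.13) has a positive zero exactly when $C_{\rm cl}>4$ and $\sqrt{1+\phi}\ge C_{\rm cl}/(C_{\rm cl}-4)$. For small $x_L$ the solution then tends to the first zero, and $\varepsilon_k\propto k^{-2}$. In this regime the closure predicts that friction absorbs the whole flux. Our bounds exclude such complete absorption at small loading under (5.4), but do not decide it at large loading.

## VI. Summary

- We derived an exact energy budget for a two-way coupled suspension relative to a smooth reference flow. It requires no closure and no model of the frequency spectrum.

- The reaction of the particles on the fluid has a definite sign, Eq. (4.5). This gives a bound on the slip that is independent of loading and, for Hölder flows, independent of clustering.

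- The density $1+\phi$ limits the suppression of the eddies that the particles follow, Eq. (5.2) with $p=\infty$. No scaling hypothesis is needed.

- Under a Kolmogorov upper bound and the stated conditions on the concentration, friction takes a share of the input power comparable to $\phi/(1+\phi)$ throughout the inertial range of response times. In the homogeneous model a third-order bound suffices, up to logarithms.

- Theorems 3 and 4 are conditional. We have not proved that stationary solutions obey their hypotheses uniformly in the Reynolds number. The constants have not been evaluated, so the bounds do not determine whether the smallest inertial eddies are enhanced or suppressed relative to the unladen flow.

## References

1. V. S. L'vov, G. Ooms and A. Pomyalov, Phys. Rev. E **67**, 046314 (2003); arXiv:nlin/0210069.
2. M. Boivin, O. Simonin and K. D. Squires, J. Fluid Mech. **375**, 235 (1998).
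3. P. Gualtieri, F. Battista and C. M. Casciola, arXiv:1702.00397; J. Bec, F. Laenen and S. Musacchio, arXiv:1702.06773.
4. L. Fossà and M. E. Rosti, arXiv:2602.05171.
5. J. Bec et al., Phys. Rev. Lett. **98**, 084502 (2007); J. Bec and R. Vallée, arXiv:2404.15679.
6. S. Balachandar, Int. J. Multiphase Flow **35**, 801 (2009).
7. I. Saito, T. Watanabe and T. Gotoh, *A new time scale for turbulence modulation by particles*, J. Fluid Mech. **880** (2019).
8. S. Balachandar, C. Peng and L.-P. Wang, arXiv:2311.13493.
9. D. Han-Kwan and D. Michel, *On hydrodynamic limits of the Vlasov–Navier–Stokes system*, Mem. Amer. Math. Soc. (2024).
10. H. Teng, arXiv:2610.36579.
11. P. Isett, *Regularity in time along the coarse scale flow for the incompressible Euler equations*, arXiv:1307.0565.
12. M.-Y. Chang, arXiv:2605.22006.
13. P. Constantin, W. E and E. S. Titi, Commun. Math. Phys. **165**, 207 (1994).
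14. T. Goudon, P.-E. Jabin and A. Vasseur, Indiana Univ. Math. J. **53**, 1517 (2004).
15. A. Azouani, E. Olson and E. S. Titi, J. Nonlinear Sci. **24**, 277 (2014).
16. E. Acerbi and N. Fusco, Arch. Rational Mech. Anal. **86**, 125 (1984).
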